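\documentclass[11pt]{article}

\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\el}{\operatorname{el}}
\newcommand{\sub}{\operatorname{sub}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}

\begin{document}

\title{Equivalence of recursive programs with commuting statements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Strong equivalence is shown to be decidable for monadic recursive programs in
which any chosen pairs of basic statements commute. Decidability was known for
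unrestricted recursion when no statements commute (S\'enizergues), and for
commuting statements when the recursion is linear (Zakharov, Podymov).

More generally, equivalence is decidable for deterministic pushdown programs
whose statements generate a positively graded group with solvable word problem.
The algorithm computes a bound on the length of a shortest distinguishing run.
\end{abstract}

\section{Introduction}\label{sec:intro}

The theory of program schemes asks whether two programs compute the same
partial function under all interpretations of their basic statements and tests.
For \emph{monadic recursive programs}, i.e.\ systems of parameterless recursive
procedures acting on a global state, this question goes back to the early
1970s~\cite{AMP73,GL73}. It is interreducible with the equivalence of
deterministic pushdown automata (DPDA)~\cite{Fri77}, and is therefore decidable
by S\'enizergues' theorem~\cite{Sen01}.

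When nothing is assumed about the statements, even exchanging two assignments
to unrelated variables destroys equivalence. The standard remedy is to let the
statements generate a monoid $\calM$, with relations such as $ab=ba$. A state
is then an element of $\calM$, and a test is an arbitrary predicate on $\calM$.
For programs without recursion this setting has been studied extensively,
starting with Letichevskii and Taitslin; see~\cite{Tai69,LS76,Zak98} and the
survey~\cite{Zak01}.

Much less is known when relations and recursion are combined.
Zakharov~\cite{Zak00} decided equivalence of \emph{linear} recursive programs,
where each branch of a procedure contains at most one call, over a class of
monoids that includes the free commutative ones. Podymov~\cite{Pod14} extended
the treatment of linear programs to further ordered monoids. To the best of our
knowledge, the problem for unrestricted recursion has remained open, even for
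two commuting statements.

We prove decidability for unrestricted recursion over every free partially
commutative monoid. The proof only needs that the statements generate a group
with solvable word problem, and that they can be given positive integer weights
respected by the relations. The programs may also have a finite control. With a
single statement they are just DPDA, so the result contains S\'enizergues'
theorem.

The problem differs from the equivalence of deterministic pushdown
transducers~\cite{Sen99}, because the two programs do not read a common input
word. If $ab=ba$, then the programs
\[
a;\ \textbf{if } p \textbf{ then } b;c \textbf{ else } b;d
\qquad\text{and}\qquad
b;\ \textbf{if } p \textbf{ then } a;c \textbf{ else } a;d
\]
turn equal test outcomes into equal results. They are nevertheless
inequivalent, since one evaluates $p$ in the state $a$ and the other in the
state $b$. Whether two tests must have the same outcome depends on the history
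of \emph{both} programs.

\emph{Proof overview.}
We represent configurations by first-order terms whose nodes carry group
elements. The \emph{eq-level} of two terms is the earliest time at which one of
them can halt with a result that the other does not share. Our goal is a
computable bound on finite eq-levels.

Several tools come from the proofs for pushdown automata, in the form given by
Jan\v{c}ar~\cite{Jan21}: the elimination of a variable by a regular term, the
resulting bound on sequences of pairs with a common tail, balancing against a
``pivot'', and a least-counterexample argument that makes the bound computable.
Elimination and balancing originate in~\cite{Sen01}; see also~\cite{Sti01}. We
prove the versions that we need.

Balancing replaces the deep subterms of one side of a pair with terms shortly
reachable from the other side. In our setting the outcome also depends on the
quotient of the two current states, which ranges over an infinite group. We
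therefore balance only when the states coincide, and two additional arguments
show that this suffices.

The first concerns the moments when the states differ. As in the theory of
non-recursive programs, the two tests are then independent. We show that either
both sides can move along shortest ways to termination while the eq-level
drops, or the lower eq-level is attained by two successors of \emph{one} side.
We call the latter a \emph{fork}. Thus a stack cannot grow for long unless the
states coincide at some moment.

The second argument deals with a fork on the side that has just been rewritten
by balancing. Such a fork discards the side that contains the pivot. An
induction on the number of variables shows that a pair of terms reachable from
the pivot, or a new pivot, can be recovered at a bounded cost in eq-level.

\emph{Further remarks on related research.}
Some restriction on the monoid is necessary. Shcherbina~\cite{Shc11}
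constructed a monoid with solvable word problem and indecomposable identity for
which equivalence is undecidable even without recursion. We do not know whether
our weights can be replaced with the weaker assumption that no nonempty product
of statements is the identity.

As in~\cite{Zak00}, any statement may affect any test. If tests can be declared
independent of some statements, the model includes deterministic multitape
pushdown automata. Their finite-state case is the theorem of Harju and
Karhum\"aki~\cite{HK91}, and their pushdown case is not covered here. We also
make no claim about the complexity of our algorithm.

\emph{Organization of the paper.}
Section~\ref{sec:prelim} introduces programs and terms, and
Section~\ref{sec:main} states the results. Sections~\ref{sec:chains},
\ref{sec:plays} and~\ref{sec:pivots} develop the ingredients of the proof,
which are put together in Section~\ref{sec:final}.

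\section{Basic Notions and Facts}\label{sec:prelim}

We write $[i,j]$ for an interval of integers and $\varepsilon$ for the empty
word. The value $\omega$ exceeds all integers and is unchanged by adding them.
We put $\max\emptyset=0$.

\subparagraph*{Graded groups.}
A \emph{graded group} is a group $G$ with a finite nonempty generating set
$\Sigma$ of \emph{statements} and a homomorphism $\ell:G\to\Int$ such that
$\ell(a)\geq 1$ for all $a\in\Sigma$. We always assume that an algorithm for
the word problem of $G$ is given.

After dividing $\ell$ by a constant, we can fix $t\in G$ with $\ell(t)=1$. Let
$G_0$ be the kernel of $\ell$. For $g\in G_0$ we put $g^{(i)}=t^{-i}gt^i$.

\subparagraph*{Programs.}
Let $C$ be a finite nonempty set of \emph{conditions}; a condition describes
the outcomes of all tests. A \emph{valuation} is any function $\mu:G\to C$.

A \emph{(pushdown) program} $P=(Q,\Gamma,\delta,q_0,X_0)$ has finite sets $Q$
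of control states and $\Gamma$ of stack symbols, elements $q_0\in Q$ and
$X_0\in\Gamma$, and a function
\[
\delta:Q\times\Gamma\times C\to
(\Sigma\cup\{\varepsilon\})\times Q\times\Gamma^*.
\]
Under a valuation $\mu$ it starts in $(q_0,X_0,1)$. If
$\delta(q,X,\mu(g))=(a,q',\beta)$, then it moves from $(q,X\alpha,g)$ to
$(q',\beta\alpha,ga)$, where $g\varepsilon=g$. On reaching $(q,\varepsilon,g)$
it halts with the \emph{result} $g$. Two programs are \emph{equivalent} if,
under every valuation, either neither halts or both halt with the same result.
Only the values of $\mu$ on the monoid generated by $\Sigma$ matter here.

A \emph{monadic recursive program} assigns to each procedure $X$ and condition
$c$ a body, which is a word of statements and procedures. It is a pushdown
program with one control state: a procedure on the top of the stack is replaced
with its body, and a statement on the top is popped and executed.

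\subparagraph*{Labelled terms.}
We fix a countable set of variables and a finite set of ranked
\emph{nonterminals}, including a nullary nonterminal $\Omega$. A \emph{term} is
a finite or infinite ordered tree of the form
\[
gx\qquad\text{or}\qquad gA(T_1,\dots,T_k),
\]
where $g\in G_0$ is the \emph{root label}, $x$ is a variable, $A$ is a
nonterminal of arity $k$, and the \emph{arguments} $T_i$ are terms. All terms
are required to be regular, i.e.\ to have finitely many distinct subtrees. The
terms $gx$ are called \emph{exits}.

For $h\in G_0$, the term $hT$ arises by multiplying the root label of $T$ by
$h$ on the left. A term is \emph{bare} if its root label is $1$, and
$\overline{T}$ is $T$ with the root label changed to $1$. By $\sub(T)$ we
denote the set of bare versions of all subtrees of $T$, including
$\overline{T}$. The \emph{volume} of $T$ is $\vol(T)=|\sub(T)|$. We write
$\var(T)$ and $\var(T,U)$ for the sets of occurring variables, and $\widehat A$
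for the bare term $A(x_1,\dots,x_k)$.

A term can be described by a finite graph, with the labels written as words
over $\Sigma\cup\Sigma^{-1}$. Its \emph{size} is the length of a shortest such
description in some fixed encoding. The size is at least the volume, and there
are only finitely many terms of each size.

A \emph{substitution} $\sigma$ maps variables to terms, and $E\sigma$ arises
from $E$ by replacing each leaf $gx$ with $g(x\sigma)$. Substitutions compose
associatively. By $[x/H]$ we denote the substitution that maps $x$ to $H$ and
fixes the other variables.

\subparagraph*{Grammars and derivatives.}
A \emph{grammar} assigns to each nonterminal $A$ and each $c\in C$ a finite
term $R(A,c)$ over the variables of $\widehat A$, where $R(\Omega,c)=\Omega$.
It determines the \emph{derivatives}
\[
\big(gA(T_1,\dots,T_k)\big)/c=g^{(1)}\big(R(A,c)[x_1/T_1,\dots,x_k/T_k]\big),
\qquad (gx)/c=g^{(1)}\Omega.
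\]
We extend this notation to $T/w$ for $w\in C^*$, letter by letter. Then
\begin{equation}\label{eq:shift}
(hT)/w=h^{(|w|)}(T/w).
\end{equation}
Moreover, $(E\sigma)/w=(E/w)\sigma$ whenever no proper prefix of $w$ takes $E$
to an exit.

Let $m$ be the largest arity, and $r\geq1$ the largest number of nodes in a
term $R(A,c)$. We have
\begin{equation}\label{eq:volume}
\vol(T/w)\leq\vol(T)+r|w|,\qquad
\vol(E\sigma)\leq\vol(E)+\sum_{x\in\var(E)}\vol(x\sigma).
\end{equation}

\subparagraph*{Runs and eq-levels.}
The \emph{run} of a term $T$ under $\mu$ starts with $T_0=T$. If $T_i$ has the
root label $g$, then the \emph{position} at \emph{time} $i$ is $t^ig$. If $T_i$
is the exit $gx$, the run stops with the \emph{result} $(t^ig,x)$. Otherwise
$T_{i+1}=T_i/\mu(t^ig)$.

The position at time $i$ has the $\ell$-value $i$. Hence a result determines
its time, and $\mu$ can be chosen to supply any prescribed sequence of
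conditions to a run.

The \emph{eq-level} $\el(T,U)$ is the least $i$ such that, under some
valuation, one of $T,U$ has at time $i$ a result that is not a result of the
other. If there is no such $i$, then $\el(T,U)=\omega$.

Two non-exit terms are \emph{together} if their root labels are equal, and
\emph{apart} otherwise. A pair $(c,d)\in C^2$ is \emph{admissible} for them if
$c=d$ or they are apart. A variable $x$ is \emph{reachable} in $E$ if $E/w=gx$
for some $w$ and $g$.

\begin{proposition}\label{prop:basic}
\begin{enumerate}
\item $\el(T,V)\geq\min\{\el(T,U),\el(U,V)\}$, with equality if the two values
on the right differ. Also, $\el(hT,hU)=\el(T,U)$ for $h\in G_0$.
\item If $T$ or $U$ is an exit, then $T=U$ or $\el(T,U)=0$. Otherwise
\[
\el(T,U)=1+\min\{\el(T/c,U/d)\mid (c,d)\text{ is admissible for }T,U\}.
\]
\item $\el(T/w,U/w)\geq\el(T,U)-|w|$.
\item $\el(E\sigma,F\sigma)\geq\el(E,F)$.
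\item If $\el(x\sigma,x\sigma')\geq k$ for all $x$ reachable in $E$, then
$\el(E\sigma,E\sigma')\geq k$. If, in addition, $E$ is not an exit, then
$\el(E\sigma,E\sigma')\geq k+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $p\in G$ let $\mu^p$ be the valuation $g\mapsto\mu(pg)$.

1. The inequality $\el(T,U)\geq k$ says that $T$ and $U$ have the same results
at times less than $k$, under all valuations. This is an equivalence relation,
which gives the first claim. By~(\ref{eq:shift}), the run of $hT$ under $\mu$
is the run of $T$ under $\mu^h$ with all positions multiplied by $h$. This
gives the second claim.

2. The first claim is immediate. Let $T,U$ be non-exits with the root labels
$g,h$. From time $1$ on, their runs under $\mu$ are the runs of $T/\mu(g)$ and
$U/\mu(h)$ under $\mu^t$, with the positions multiplied by $t$. These runs
consult $\mu$ only where $\ell\geq1$. Independently of those values,
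$(\mu(g),\mu(h))$ can be any admissible pair.

3. This follows from the point 2, since $(c,c)$ is always admissible.

4, 5. If $E$ has no result under $\mu$, then neither has $E\sigma$. If $E$ has
the result $(p,x)$, then $x$ is reachable in $E$, and from time $\ell(p)$ on
the run of $E\sigma$ is the run of $x\sigma$ under $\mu^p$, with the positions
multiplied by $p$. Here $\ell(p)\geq0$, and $\ell(p)\geq 1$ if $E$ is not an
exit. Both points follow.
\end{proof}

By the point 2 and the solvability of the word problem, we can decide whether
$\el(T,U)\geq k$, for given $T$, $U$ and $k\in\Nat$.

\subparagraph*{Norms and greedy conditions.}
We fix $d_0\geq1$ such that each variable reachable in a term $\widehat A$ is
reachable in it by a word of length at most $d_0$. Labels play no role here.
The shortest length $\nu(A,i)$ for $x_i$ is one plus the least sum of
$\nu$-values along a branch leading to $x_i$ in some $R(A,c)$. Hence these
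lengths, and $d_0$, are computable by the usual iteration.

The \emph{norm} $\|T\|$ is the least length of a word taking $T$ to an exit, or
$\omega$ if there is none. Thus $\|T\|=\el(T,\Omega)$. If $0<\|T\|<\omega$,
then there is a condition $c$ with $\|T/c\|=\|T\|-1$; we call it \emph{greedy}
for $T$.

\begin{proposition}\label{prop:norm}
\begin{enumerate}
\item A variable reachable in $T$ is reachable by a word of length at most
$d_0\vol(T)$.
\item Let $T$ have the root nonterminal $A$, and let $u$ consist of $d_0$
successive greedy conditions starting from $T$. Then some prefix of $u$ takes
$\widehat A$ to an exit.
\end{enumerate}
\end{proposition}

\begin{proof}
A word that reaches a variable from $gA(T_1,\dots,T_k)$ has a prefix that
reaches some $x_i$ from $\widehat A$; the rest of the word reaches the variable
from $T_i$. In a shortest word this prefix has length at most $d_0$. Repeating
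the decomposition, a shortest word never meets the same element of $\sub(T)$
twice, which proves the point 1. For the point 2, extend $u$ to a shortest word
taking $T$ to an exit.
\end{proof}

\subparagraph*{From programs to terms.}

\begin{proposition}\label{prop:translate}
Given programs $P,P'$, we can construct a grammar and terms $T_P,T_{P'}$ such
that $P$ and $P'$ are equivalent iff $\el(T_P,T_{P'})=\omega$.
\end{proposition}

\begin{proof}
We use variables $x_{q,c}$ for $q\in Q$ and $c\in C$, listed as $\vec x$, and a
unary nonterminal $I$ with $R(I,c)=x_1$ for all $c$.

For $X\in\Gamma$, run $P$ from the control state $q$ and the stack $X$, with
the condition fixed to $c$, until a statement is executed. This is a
deterministic pushdown computation without input, so we can decide which of the
following cases occurs, and define a term $[q,X,c]$.
\begin{itemize}
\item The stack is emptied in a control state $q'$, and no statement is
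executed. Then $[q,X,c]=x_{q',c}$.
\item The computation is infinite, and no statement is executed. Then
$[q,X,c]=\Omega$.
\item The first statement $a$ is executed by a step that leads to a control
state $q'$ and a stack $\beta$. Then
$[q,X,c]=I^{\ell(a)-1}\big((t^{-\ell(a)}a)B_{q',\beta}(\vec x)\big)$, where
$I^j$ denotes $j$ nested applications of $I$.
\end{itemize}
We put $[q,\varepsilon,c]=x_{q,c}$ and $[q,X\alpha,c]=[q,X,c]\sigma_\alpha$,
where $\sigma_\alpha$ maps each $x_{q',c'}$ to $[q',\alpha,c']$. The finitely
many symbols $B_{q,\beta}$ used above, and also $B_{q_0,X_0}$, are nonterminals
with $R(B_{q,\beta},c)=[q,\beta,c]$. Let $\iota$ map all $x_{q,c}$ to $x_1$,
and let $T_P=B_{q_0,X_0}(\vec x)\iota$.

Fix $\mu$, and suppose that $P$ is in $(q,\gamma,g)$ at its start or just after
a statement. We claim that at time $\ell(g)$ the run of $T_P$ has the position
$g$ and the bare term $B_{q,\beta}(\vec x)\sigma_\alpha\iota$, for some
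factorization $\gamma=\beta\alpha$. This holds at the start. If it holds at
some point, then the next term is $h([q,\gamma,\mu(g)]\iota)$, where
$t^{\ell(g)+1}h=gt$. There are three possibilities.
\begin{itemize}
\item If $P$ halts without a further statement, this term is an exit with the
position $gt$.
\item If $P$ diverges without a further statement, its bare version is
$\Omega$.
\item If the next statement is $a$, then $\ell(a)-1$ more steps lead to the
position $gt^{\ell(a)}t^{-\ell(a)}a=ga$ and restore the claim.
\end{itemize}
Hence $T_P$ has the result $(gt,x_1)$ if $P$ has the result $g$, and has no
result if $P$ does not halt. We treat $P'$ in the same way, with fresh
nonterminals $B_{q,\beta}$.
\end{proof}

\section{Main Result (a Computable Bound on Eq-Levels)}\label{sec:main}

\begin{theorem}\label{th:main}
There is an algorithm that, given a graded group with a solution of its word
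problem, a grammar, and $b\in\Nat$, computes a number $\Psi(b)$ such that for
all terms $T,U$ of volume at most $b$ we have
\[
\el(T,U)\leq\Psi(b)\qquad\text{or}\qquad\el(T,U)=\omega.
\]
\end{theorem}

Since $\el(T,U)>\Psi(b)$ can be tested, Proposition~\ref{prop:translate} gives
the following.

\begin{corollary}\label{cor:groups}
Equivalence of pushdown programs is decidable over every graded group with
solvable word problem.
\end{corollary}

\begin{corollary}\label{cor:traces}
Given two monadic recursive programs and a set of pairs of commuting
statements, it is decidable whether the programs are equivalent over the
corresponding free partially commutative monoid.
\end{corollary}

\begin{proof}
The monoid embeds in the group with the same presentation (a special case
of~\cite{Par02}). This group is graded by $\ell(a)=1$, and its word problem is
solvable uniformly in the set of commuting pairs~\cite{Wra88}.
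\end{proof}

Corollary~\ref{cor:groups} also covers positive braid monoids. It covers every
abelian $G$ in which no nonempty product of statements is the identity, since a
grading then exists by Gordan's theorem of the alternative.

\subparagraph*{Relatively computable numbers.}
From now on the group and the grammar are fixed. For
$K\in\Nat\cup\{\omega\}$ and $s\in\Nat$ let
\[
f_K(s)=\max\{\el(E,F)\mid E,F\text{ have size at most }s,\ \el(E,F)<K\}.
\]
This is a natural number, and for finite $K$ it is computable from $K$ and $s$.

In Sections~\ref{sec:chains}--\ref{sec:pivots} we fix $K\in\Nat$. We call a
number \emph{relatively computable} if it is the output of a fixed algorithm
that receives the grammar and the displayed parameters, may ask for values
$f_K(s)$, and has no other access to $K$. The algorithm must halt whatever
natural numbers it gets as answers. The dependence on $f_K$ is removed in
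Section~\ref{sec:final}.

\section{Bounding the Lengths of Chains with a Common Tail}\label{sec:chains}

In a pair $(E\sigma,F\sigma)$ we call $E,F$ the \emph{tops} and $\sigma$ the
\emph{tail}. If the tail raises the eq-level, then one of its terms is
approximately expressible by the others. A variable can thus be removed from
all pairs that have the same tail and a sufficiently lower eq-level. The two
lemmas below adapt the corresponding steps of~\cite{Jan21} to labelled terms.
The one extra case is an equation between a variable and its own translate.

\begin{lemma}\label{lem:eliminate}
Let $k=\el(E,F)<\el(E\sigma,F\sigma)=e$. Then there are $x\in\var(E,F)$ and a
term $H$ such that
\[
\var(H)\subseteq\var(E,F)\smallsetminus\{x\}
\qquad\text{and}\qquad
\el(x\sigma,H\sigma)\geq e-k.
\]
The size of $H$ is bounded by a computable function of $k$ and the sizes of
$E,F$.
\end{lemma}

\begin{proof}
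By Proposition~\ref{prop:basic}(2), some $k$ admissible steps lead from $(E,F)$
to a pair $(E/u,F/v)$ with eq-level $0$, and no exit occurs before this last
pair. A substitution does not change the root label of a non-exit. The same
steps are therefore admissible from $(E\sigma,F\sigma)$, and
$\el((E/u)\sigma,(F/v)\sigma)\geq e-k$.

By symmetry we assume that $E/u=gx$. For $H_0=g^{-1}(F/v)$ we have $H_0\neq x$
and $\el(x\sigma,H_0\sigma)\geq e-k$. We distinguish three cases.

If $H_0=hy$ for a variable $y\neq x$, we put $H=H_0$.

If $H_0=hx$, then $h\neq1$, and we put $H=\Omega$. Indeed, if a word $w$ takes
$x\sigma$ to an exit, then by~(\ref{eq:shift}) it takes $h(x\sigma)$ to a
different exit. Proposition~\ref{prop:basic}(3) gives $|w|\geq e-k$. Hence
$\el(x\sigma,\Omega)=\|x\sigma\|\geq e-k$.

If $H_0$ is not an exit, let $H$ be the regular term satisfying $H=H_0[x/H]$.
Its graph arises from that of $H_0$ by redirecting the arcs that lead to $x$ to
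the root, and multiplying their labels on the right by the root label of $H_0$.
The variable $x$ does not occur in $H$. Suppose that $j=\el(x\sigma,H\sigma)$
is finite. Proposition~\ref{prop:basic}(5), applied to $H_0$ and the
substitutions $\sigma$ and $[x/H]\sigma$, gives
$\el(H_0\sigma,H\sigma)\geq j+1$. Hence $j=\el(x\sigma,H_0\sigma)\geq e-k$, by
Proposition~\ref{prop:basic}(1).

In each case $H$ belongs to a finite list computable from $E$, $F$ and $k$.
\end{proof}

Let $n\in\Nat$ and let $\gamma:\Nat\to\Nat$ be a computable function. An
\emph{$(n,\gamma)$-chain} is a sequence $(E_j\sigma,F_j\sigma)$, $j\in[1,z]$,
in which the eq-levels are less than $K$ and strictly decreasing, all the tops
together contain at most $n$ variables, and $E_j,F_j$ have size at most
$\gamma(j)$.

\begin{lemma}\label{lem:chain}
The lengths of $(n,\gamma)$-chains are bounded by a relatively computable
number $N(n,\gamma)\geq1$.
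\end{lemma}

\begin{proof}
We use induction on $n$. Let $e_j$ be the $j$-th eq-level of a chain, and put
$k=\el(E_1,F_1)$ and $\kappa=f_K(\gamma(1))$. Since $k\leq e_1<K$, we have
$k\leq\kappa$. If $k=e_1$, which is always so for $n=0$, then $z\leq\kappa+1$.

Otherwise we take $x$ and $H$ from Lemma~\ref{lem:eliminate}. For
$j\geq\kappa+2$ we have $e_j<e_1-k\leq\el(x\sigma,H\sigma)$. By
Proposition~\ref{prop:basic}(5,1), replacing $E_j,F_j$ with
$E_j[x/H],F_j[x/H]$ leaves $e_j$ unchanged. The modified pairs with
$j\geq\kappa+2$ form an $(n{-}1,\gamma')$-chain, where an algorithm for
$\gamma'$ can be obtained from $\gamma$ and $\kappa$. We put
$N(n,\gamma)=\kappa+1+N(n{-}1,\gamma')$.
\end{proof}

\section{Greedy Plays and their Balancing}\label{sec:plays}

We now follow a pair of terms so that its eq-level drops by one in each step,
and we insist on greedy conditions whenever the terms are apart. A play
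obstructed by this requirement ends in a fork. A play in which one side stays
above its arguments for a long time contains a moment when the terms are
together, and there we can balance. In both cases the eq-level is attained by
one of finitely many pairs built from the derivatives of a single term, the
\emph{pivot}.

\subparagraph*{Plays and forks.}
A pair $(T,U)$ with a finite eq-level is \emph{final} if $\el(T,U)=0$ or one of
$T,U$ has an infinite norm. In the latter case the eq-level is the norm of the
other term. By Proposition~\ref{prop:norm}(1), every final pair satisfies
\begin{equation}\label{eq:final}
\el(T,U)\leq d_0\cdot\max\{\vol(T),\vol(U)\}.
\end{equation}
If a pair with a finite eq-level is not final, then both its terms are
non-exits with finite norms.

A \emph{play} of length $z$ is a sequence of pairs $(T_i,U_i)$, $i\in[0,z]$,
with finite eq-levels, together with conditions $c_i,c'_i$ such that for each
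$i<z$:
\begin{itemize}
\item the pair $(T_i,U_i)$ is not final, and $(c_i,c'_i)$ is admissible for it;
\item $T_{i+1}=T_i/c_i$, $U_{i+1}=U_i/c'_i$, and
$\el(T_{i+1},U_{i+1})=\el(T_i,U_i)-1$;
\item if $T_i,U_i$ are apart, then $c_i$ is greedy for $T_i$ and $c'_i$ is
greedy for $U_i$.
\end{itemize}
A pair $(T,U)$ \emph{forks at} $W\in\{T,U\}$ if $\el(W/c,W/d)=\el(T,U)-1$ for
some $c,d\in C$.

\begin{lemma}\label{lem:fork}
If a play cannot be extended, then its last pair is final or forks.
\end{lemma}

\begin{proof}
Let the last pair $(T,U)$ be non-final, with eq-level $e$. If $T,U$ were
together, Proposition~\ref{prop:basic}(2) would extend the play. So they are
apart, and $\el(T/c,U/d)\geq e-1$ for \emph{all} $c,d$. By
Proposition~\ref{prop:basic}(1), any two one-step derivatives of $T$ also have
eq-level at least $e-1$, and the same holds for $U$.

Choose $c,d$ with $\el(T/c,U/d)=e-1$, and choose $c',d'$ greedy for $T,U$,
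respectively. In the sequence
\[
T/c,\quad T/c',\quad U/d',\quad U/d
\]
some two neighbours have eq-level exactly $e-1$. They are not the middle two,
since these would extend the play. Hence the pair forks.
\end{proof}

\subparagraph*{Climbing.}
We put
\begin{equation}\label{eq:L}
d_1=d_0\,(m+1+d_0r),\qquad L=d_0+d_1.
\end{equation}
A \emph{path} is a sequence $T_0,\dots,T_z$ with conditions $c_i$ such that,
for each $i<z$, the term $T_i$ is not an exit and $T_{i+1}=T_i/c_i$. A play
thus has a left path and a right path. A path \emph{climbs at} $i$ if
$i+L\leq z$ and no prefix of $c_i\cdots c_{i+L-1}$ takes $\widehat A$ to an
exit, where $A$ is the root nonterminal of $T_i$.

\begin{proposition}\label{prop:sink}
If a path does not climb anywhere, then for each $j\in[0,z]$ there is $i\geq0$
such that $j-L<i\leq j$ and $\overline{T_i}\in\sub(T_0)$.
\end{proposition}

\begin{proof}
Take the largest $i\leq j$ with $\overline{T_i}\in\sub(T_0)$. If $i+L\leq j$,
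then the path arrives at an argument of $T_i$, up to the root label, at some
time in $[i{+}1,i{+}L]$, because it does not climb at $i$. This contradicts the
choice of $i$.
\end{proof}

\subparagraph*{Pivots.}
Let $Y$ be a set of variables $y_w$, one for each $w\in C^*$ with $|w|\leq L$.
For a bare term $W$, let $\theta_W$ be the substitution $y_w\mapsto W/w$.

Let $\calE$ be the finite set of the bare versions of the terms $\widehat A/u$
with $|u|<d_0$. Each $E\in\calE$ has volume at most $m+1+d_0r$. For each
variable $x$ reachable in $E$ we can thus fix a word $w$ with $|w|\leq d_1$ and
$E/w=gx$, and we put $x\rho_E=g^{-1}y_w$. For the other variables of $E$ we put
$x\rho_E=\Omega$. This defines a substitution $\rho_E$. The set
\begin{equation}\label{eq:P}
\calP=\{(y_c,y_d)\mid c,d\in C\}\ \cup\
\{((E/u)\rho_E,\,y_v)\mid E\in\calE,\ |u|=|v|\leq L\}
\end{equation}
is finite and computable.

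A bare term $W$ \emph{carries} $e\in\Nat$ if $e=\el(E\theta_W,F\theta_W)$ for
some $(E,F)\in\calP$. Each term carries at most $|\calP|$ numbers. If a pair
with eq-level $e$ forks at $W$, then $\overline W$ carries $e-1$.

\begin{lemma}\label{lem:balance}
If the left path of a play climbs at $i$, then there is
$j\in[i,i{+}d_0{-}1]$ such that $\overline{U_j}$ carries
$\el(T_{i+L},U_{i+L})$. The same holds with the two sides exchanged.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:norm}(2), the conditions $c_i,\dots,c_{i+d_0-1}$ are
not all greedy. Hence $T_j,U_j$ are together for some $j\in[i,i{+}d_0{-}1]$. We
put
\[
T=\overline{T_j},\quad W=\overline{U_j},\quad
u=c_j\cdots c_{i+L-1},\quad v=c'_j\cdots c'_{i+L-1},\quad e=\el(T,W).
\]
Then $d_1<|u|=|v|\leq L$. The same root label has been removed from both sides,
so by~(\ref{eq:shift})
\[
\el(T/u,W/v)=\el(T_{i+L},U_{i+L})=e-|u|.
\]

Since the path climbs at $i$, we have $T=E\sigma$ and $T/u=(E/u)\sigma$, where
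$E\in\calE$ and $\sigma$ lists the arguments of $T_i$. Let $x$ be reachable in
$E$, with the fixed word $w$ and $E/w=gx$. Then $T/w=g(x\sigma)$, and
Proposition~\ref{prop:basic}(1,3) gives
\[
\el(x\sigma,\,x\rho_E\theta_W)=\el(T/w,W/w)\geq e-d_1>e-|u|.
\]
Every variable reachable in $E/u$ is reachable in $E$. By
Proposition~\ref{prop:basic}(5), the terms $T/u$ and $(E/u)\rho_E\theta_W$
therefore have eq-level greater than $e-|u|$. Consequently
$\el((E/u)\rho_E\theta_W,\,y_v\theta_W)=e-|u|$.
\end{proof}

The next lemma finds a pivot near a subterm of a given pair. Its bound depends
only on volumes, not on labels. We put
\begin{equation}\label{eq:lambda}
\lambda(b)=\big((2b|Y|)^2+2\big)\cdot\big(d_0(b+Lr)+1\big).
\end{equation}

\begin{lemma}\label{lem:firstpivot}
Let $T,U$ have volume at most $b$, and let $e=\el(T,U)<\omega$. Then
$e\leq\lambda(b)$, or there are $S\in\sub(T)\cup\sub(U)$ and a word $v$ with
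$|v|<L$ such that $\overline{S/v}$ carries a number in
$[e{-}\lambda(b),e{-}1]$.
\end{lemma}

\begin{proof}
We extend a play from $(T,U)$ step by step, and stop as soon as one of its
paths climbs or no extension exists. Let $z$ be its length. By
Proposition~\ref{prop:sink}, the bare versions of the terms at times $i<z$ have
the form $\overline{S/v}$ as in the statement. This also holds at time $z$ if
there is no climb. There are at most $q=2b|Y|$ such bare terms, and their
volumes are at most $b+Lr$.

When two terms are together, their bare versions determine their eq-level.
Since the eq-levels in a play are distinct, the terms are together at no more
than $q^2$ times $i<z$. During consecutive times $i<z$ at which they are apart,
the norm on the left decreases in each step. Such a stretch thus contains at
most $d_0(b+Lr)$ times. It follows that
\[
z\leq(q^2+1)\big(d_0(b+Lr)+1\big).
\]

If a path climbs, then it climbs at $z-L$, and Lemma~\ref{lem:balance} gives a
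term at a time less than $z$ whose bare version carries $e-z$. Otherwise
Lemma~\ref{lem:fork} applies. If the last pair forks, then the bare version of
one of its terms carries $e-z-1$. If the last pair is final, then
$e\leq z+d_0(b+Lr)\leq\lambda(b)$ by~(\ref{eq:final}).
\end{proof}

\section{Analysis of Pivot Sequences}\label{sec:pivots}

We want to pass from each pivot to the next by taking subterms and a bounded
number of derivatives. Applying Lemma~\ref{lem:firstpivot} directly to
$(E\theta_W,F\theta_W)$ would not achieve this, since the next pivot could
contain a part of the top $E$ or $F$. We therefore remove the tops first. After
that we cut the sequence of pivots into a bounded number of blocks, each of
which yields a chain with a common tail.

\subparagraph*{Removing the tops.}

\begin{lemma}\label{lem:remove}
There is a relatively computable number $D=D(n,s)$ with the following property.
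Let $E,F$ have size at most $s$, let $|\var(E,F)|\leq n$, and let
$e=\el(E\theta,F\theta)<K$. Let $b\geq1$ bound the volumes of the terms
$x\theta$ for $x\in\var(E,F)$. Call a term \emph{pure} if it has the form
$g((x\theta)/v)$, where $g\in G_0$, $x\in\var(E,F)$ and $|v|\leq D$. Then at
least one of the following holds:
\begin{enumerate}
\item[(a)] $e\leq Db$;
\item[(b)] the bare version of a pure term carries a number in $[e{-}D,e{-}1]$;
\item[(c)] the eq-level of some two pure terms lies in $[e{-}D,e]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $n$. Put $\kappa=f_K(s)$; then $\el(E,F)\leq\kappa$. We
will have $D\geq\kappa$, so (a) holds if $\el(E,F)=e$. This settles the case
$n=0$, with $D(0,s)=\kappa$.

Otherwise Lemma~\ref{lem:eliminate} gives $x$ and $H$ such that
$e'=\el(H\theta,x\theta)\geq e-\kappa$. From $s$ and $\kappa$ we compute a
bound $s_1$ on the size of $H$, and we put $B=L(s_1+1)$. We also compute a
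bound $s'$ on the sizes of $E[x/H]$, $F[x/H]$, and all $H/u$ with
$|u|\leq B+1$. We define
\[
D(n,s)=D(n{-}1,s')+\kappa+B+1+d_0(s'+Br+n).
\]
By this choice, the induction hypothesis finishes the proof whenever we find
tops of size at most $s'$ over $\var(E,F)\smallsetminus\{x\}$ whose eq-level
with the tail $\theta$ lies in $[e{-}\kappa{-}B{-}1,\,e]$.

If $e'>e$, then $E[x/H]$ and $F[x/H]$ are such tops, by
Proposition~\ref{prop:basic}(5,1). So we assume $e-\kappa\leq e'\leq e$. We
extend a play from $(T_0,U_0)=(H\theta,x\theta)$ until it has length $B$ or
cannot be extended. Let $z$ be its length, and put $H_i=H/c_0\cdots c_{i-1}$
for $i\in[0,z]$. All the terms $U_i$ are pure.

If some $H_i$ is an exit, then for the first such $i$ the term $T_i=H_i\theta$
is pure, and (c) holds. So we assume that no $H_i$ is an exit, which implies
$T_i=H_i\theta$ for all $i$. If the left path climbs, then
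Lemma~\ref{lem:balance} gives (b). So we also assume that it does not climb.
The path $H_0,\dots,H_z$ has the same root nonterminals and conditions, and
thus it does not climb either. Two cases remain.

\emph{The case $z=B$.} By Proposition~\ref{prop:sink} we have
$\overline{H_i}\in\sub(H)$ for at least $s_1+1$ indices $i$. Hence $H_i=gS$ and
$H_j=hS$ for some $i<j$ and some term $S$. We get
\[
\el(S\theta,\,g^{-1}U_i)=e'-i>e'-j=\el(S\theta,\,h^{-1}U_j).
\]
The pure terms $g^{-1}U_i$ and $h^{-1}U_j$ therefore have eq-level $e'-j$, and
(c) holds.

\emph{The case $z<B$.} By Lemma~\ref{lem:fork}, the pair $(T_z,U_z)$ is final
or forks.
\begin{itemize}
\item If it is final, then~(\ref{eq:volume}) and~(\ref{eq:final}) give
$e\leq\kappa+B+d_0(s'+Br+nb)$, and (a) holds.
\item If it forks at $U_z$, then $\overline{U_z}$ carries $e'-z-1$, and (b)
holds.
\item If it forks at $T_z$, then $\el((H_z/c)\theta,(H_z/d)\theta)=e'-z-1$ for
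some $c,d$. The tops $H_z/c$ and $H_z/d$ have size at most $s'$, and their
variables lie in $\var(H)$, which omits $x$. The induction hypothesis applies.
\qedhere
\end{itemize}
\end{proof}

\subparagraph*{The next pivot.}
Let $s_0$ be a computable bound on the sizes of the terms occurring in $\calP$.
From now on we put
\begin{equation}\label{eq:DM}
D=D(|Y|,s_0),\qquad M=2L+D,\qquad
\Lambda(b)=D(b+Lr+1)+\lambda(b+Mr).
\end{equation}
We consider two operations on a bare term $V$. A \emph{move} replaces $V$ with
$\overline{V/c}$ for some $c\in C$. A \emph{descent} replaces $V$ with the bare
version of one of its arguments. We write $W\Rightarrow W'$ if $W'$ arises from
$W$ by a sequence of these operations that contains at most $M$ moves.

\begin{corollary}\label{cor:next}
Let $W$ carry $e<K$, and let $\vol(W)\leq b$. Then $e\leq\Lambda(b)$, or
$W\Rightarrow W'$ for some $W'$ that carries a number in
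$[e{-}\Lambda(b),e{-}1]$.
\end{corollary}

\begin{proof}
We apply Lemma~\ref{lem:remove} to the respective pair from $\calP$ and the
tail $\theta_W$, whose terms have volume at most $b+Lr$. The bare version of a
pure term arises from $W$ by at most $L+D$ moves. The cases (a) and (b) give
the claim directly. In the case (c) we apply Lemma~\ref{lem:firstpivot} to the
two pure terms. It either bounds their eq-level by $\lambda(b+Mr)$, or yields
$W'$ after some descents and fewer than $L$ further moves.
\end{proof}

\subparagraph*{Counting the pivots.}
Let $\calJ_i$ be the set of terms that arise from the terms $\widehat A$ by at
most $iM$ moves and any number of descents. These terms are finite, so
$\calJ_i$ is a finite set, computable from $i$ and $M$.

\begin{lemma}\label{lem:count}
There is a relatively computable number $N\geq1$ with the following property.
Let $W_0\Rightarrow W_1\Rightarrow\cdots\Rightarrow W_p$, where
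$\vol(W_0)\leq b$, each $W_j$ with $j\geq 1$ carries $e_j$, and
$K>e_1>\cdots>e_p$. Then
\[
p\leq(b+1)\,(1+|\calJ_1|)\,|\calP|\,N.
\]
\end{lemma}

\begin{proof}
We put $\calS=\sub(W_0)\cup\{\Omega\}$, and write out the whole sequence of
bare terms that leads from $W_0$ to $W_p$ by single moves and descents. An
index $j\in[1,p]$ is \emph{fresh} if the segment from $W_{j-1}$ to $W_j$,
including its ends, contains a term from $\calS$. In particular, $1$ is fresh.
A \emph{block} consists of a fresh index and all the non-fresh indices
immediately following it.

Consider a block $[j,j{+}z{-}1]$. If $W_j\in\calS$, then $z=1$. Otherwise let
$Z$ be the last term from $\calS$ before $W_j$. It is not a variable, since the
only operation on a variable leads to $\Omega$. Hence
$Z=A(Z_1,\dots,Z_k)=\widehat A\sigma$. No term after $Z$, up to $W_{j+z-1}$,
belongs to $\calS$. If we perform the same operations starting from
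$\widehat A$, we thus never obtain a variable, because a variable $x_l$ would
correspond to $\overline{Z_l}\in\calS$. It follows that
\begin{equation}\label{eq:stair}
W_{j+i-1}=J_i\sigma\quad\text{for some }J_i\in\calJ_i\qquad(i\in[1,z]).
\end{equation}

We first count the blocks. If $j$ is fresh, then $W_j$ lies in $\calS$, or it
is determined by some $Z\in\calS$ and $J_1\in\calJ_1$. Each term carries at
most $|\calP|$ numbers, and the numbers $e_j$ are distinct. So there are at
most $(b+1)(1+|\calJ_1|)|\calP|$ blocks.

It remains to bound the length $z$ of a block satisfying~(\ref{eq:stair}). We
take variables $x_{l,v}$ for $l\in[1,k]$ and $|v|\leq L$, and define the tail
\[
\tau:\ x_{l,v}\mapsto Z_l/v.
\]
For a finite term $J$ over $x_1,\dots,x_k$ and a word $w$ with $|w|\leq L$, we
define a term $J\langle w\rangle$ as follows.
\begin{itemize}
\item If $w=uv$ and $J/u=gx_l$, then $J\langle w\rangle=g^{(|v|)}x_{l,v}$.
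There is at most one such factorization.
\item Otherwise $J\langle w\rangle$ is $J/w$ with each $x_l$ renamed to
$x_{l,\varepsilon}$.
\end{itemize}
By~(\ref{eq:shift}) we have $(J\sigma)/w=J\langle w\rangle\tau$. The term
$J\langle w\rangle$ does not depend on $Z_1,\dots,Z_k$; all their labels stay
in $\tau$.

The number $e_{j+i-1}$ is carried by $J_i\sigma$. It is therefore
$\el(E_i\tau,F_i\tau)$, where $(E_i,F_i)$ arises from a pair in $\calP$ by the
substitution $y_w\mapsto J_i\langle w\rangle$. The sizes of $E_i,F_i$ are at
most $\gamma(i)$, for a function $\gamma$ computable from the grammar and $M$.
The block thus yields an $(m|Y|,\gamma)$-chain of length $z$. By
Lemma~\ref{lem:chain} we can take $N=N(m|Y|,\gamma)$.
\end{proof}

\begin{table}[t]
\centering
\begin{tabular}{l|l|l}
$m$, $r$ & Section~\ref{sec:prelim} & largest arity; volume increase in one step\\
$d_0$ & Section~\ref{sec:prelim} & steps needed to reach a reachable argument\\
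$L$ & (\ref{eq:L}) & length of a climb\\
$|\calP|$ & (\ref{eq:P}) & bound on the number of eq-levels carried by one pivot\\
$\lambda(b)$ & (\ref{eq:lambda}) & eq-level lost before the first pivot\\
$D$ & (\ref{eq:DM}) & cost of removing the tops\\
$M$, $\Lambda(b)$ & (\ref{eq:DM}) & moves made, and eq-level lost, between two pivots\\
$N$ & Lemma~\ref{lem:count} & length of a block of pivots
\end{tabular}
\caption{Bounds used in the proof. They depend on $f_K$ only through $D$ and
$N$.}\label{tab:constants}
\end{table}

\section{Completing the Proof of Theorem~\ref{th:main}}\label{sec:final}

The previous sections bound an eq-level $K$ by means of finitely many eq-levels
that are \emph{smaller} than $K$. A finite search can therefore recognize when
all the relevant eq-levels have been found. We write $D_K$ and $N_K$ for the
values of $D$ and $N$ obtained from $f_K$ (see Table~\ref{tab:constants}).

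\begin{proposition}\label{prop:bound}
There is a computable function $\Phi(D,N,b)$, nondecreasing in $b$, such that
for all terms $T,U$ of volume at most $b$,
\[
\text{if }\ \el(T,U)=K<\omega,\ \text{ then }\ K\leq\Phi(D_K,N_K,b).
\]
\end{proposition}

\begin{proof}
Let $\bar p=(b+1)(1+|\calJ_1|)|\calP|N$, and put
\[
\Phi(D,N,b)=\lambda(b)+\bar p\cdot\Lambda(b+\bar pMr).
\]
We assume $K>\lambda(b)$, since otherwise there is nothing to prove.
Lemma~\ref{lem:firstpivot} gives $W_0\in\sub(T)\cup\sub(U)$ and
$W_0\Rightarrow W_1$, where $W_1$ carries some
$e_1\in[K{-}\lambda(b),K{-}1]$.

We now apply Corollary~\ref{cor:next} repeatedly. We obtain
$W_1\Rightarrow\cdots\Rightarrow W_p$, carrying $e_1>\cdots>e_p$, where
\[
e_j-e_{j+1}\leq\Lambda(\vol(W_j))\ \text{ for }j<p,
\qquad e_p\leq\Lambda(\vol(W_p)).
\]
Lemma~\ref{lem:count} gives $p\leq\bar p$. A move increases the volume by at
most $r$ and a descent does not increase it, so
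$\vol(W_j)\leq b+\bar pMr$. Adding up the inequalities proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For $K\in\Nat\cup\{\omega\}$, let $s_K$ be the largest argument at which $f_K$
is queried while $D_K$ and $N_K$ are computed. We call $K\in\Nat$ \emph{safe}
if
\[
K>\Phi(D_K,N_K,s_K).
\]
Safety is decidable, since $f_K$ is computable for finite $K$.

A safe number exists. There are only finitely many terms of size at most
$s_\omega$, so $f_K$ agrees with $f_\omega$ on $[0,s_\omega]$ for all
sufficiently large $K$. For these $K$ we have
$(D_K,N_K,s_K)=(D_\omega,N_\omega,s_\omega)$. The right-hand side of the
inequality is thus eventually constant, and we can find a safe $K$ by search.

We claim that no two terms of size at most $s_K$ have a finite eq-level that is
at least $K$. Otherwise let $K'$ be the least such eq-level. By its minimality,
$f_{K'}$ agrees with $f_K$ on $[0,s_K]$. Hence $D_{K'}=D_K$ and $N_{K'}=N_K$.
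Since volumes are bounded by sizes, Proposition~\ref{prop:bound} yields
$K'\leq\Phi(D_K,N_K,s_K)<K$, a contradiction.

By the claim, $f_{K'}$ agrees with $f_K$ on $[0,s_K]$ for \emph{every}
$K'\geq K$, and so $D_{K'}=D_K$ and $N_{K'}=N_K$ for all such $K'$.
Proposition~\ref{prop:bound} now shows that each finite eq-level of terms of
volume at most $b$ is bounded by
\[
\Psi(b)=\max\{K,\ \Phi(D_K,N_K,b)\}.
\]
Every step is uniform in the grammar, the grading, and the algorithm for the
word problem.
\end{proof}

\end{document}
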